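\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

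\begin{document}

\title{Highest solitary waves in evolution equations\\ of Whitham type with arbitrary dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equation
\[
u_t+(Lu+n(u))_x=0
\]
has a connected family of solitary waves leading from the state of rest to a wave of greatest height whenever the symbol of the Fourier multiplier $L$ is even, Lipschitz, vanishes at infinity and is positive somewhere. The last condition is also necessary. The nonlinearity $n$ may be any integer power, or any entire series with nonnegative coefficients. Nothing is assumed about the convolution kernel of $L$, whose positivity and monotonicity underlie the earlier constructions of highest waves. If the symbol is nonnegative at high frequencies, then the highest wave has a corner or a cusp, whose order we determine for symbols of a given negative order. For unbounded symbols, such as that of the capillary--gravity Whitham equation at any Bond number, the family contains waves of every height. The main tool is a compactness theorem for solutions with positive Fourier transform, which rests on a rigidity property of measures and replaces the usual nodal arguments.
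\end{abstract}

\section{Introduction}

\subsection{Background}

Whitham~\cite{Whi67,Whi74} observed that any linear dispersion relation can be combined with a hydrodynamic nonlinearity in an equation of the form
\begin{equation}\label{eq:evolution}
u_t+(Lu+n(u))_x=0, \qquad \widehat{Lu}=\m\,\widehat{u},
\end{equation}
where the symbol $\m$ is the phase speed of linear waves. He expected that weak dispersion, in contrast to that of the Korteweg--de~Vries (KdV) equation, would cause steady waves to peak at a greatest height. A solitary wave $u(x-\nu t)$ of~\eqref{eq:evolution} is a decaying solution of
\begin{equation}\label{eq:steady}
Lu-\nu u+n(u)=0,
\end{equation}
and it is called \emph{highest} if $\max n'(u)=\nu$, so that~\eqref{eq:steady} degenerates at the crest. For $n(u)=u^2$ this reads $\max u=\nu/2$.

Small solitary waves are known to exist in great generality. Ehrnstr\"om, Groves and Wahl\'en~\cite{EGW12} found them for smooth symbols of negative order with a KdV-type maximum at the origin. Hildrum~\cite{Hil20} extended this to rough nonlinearities and to symbols whose kernel $K$, defined by $Lu=K*u$, is merely integrable. The sign and shape of $K$ play no role in these existence results.

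At large amplitude much less is known. For the Whitham equation, in which $\m(\xi)=(\tanh\xi/\xi)^{1/2}$ and $n(u)=u^2$, Ehrnstr\"om and Wahl\'en~\cite{EW19} proved that $K$ is completely monotone on a half-line and constructed highest periodic waves. A highest solitary wave was obtained by Truong, Wahl\'en and Wheeler~\cite{TWW22} through global bifurcation, and by Ehrnstr\"om, Nik and Walker~\cite{ENW23} as a limit of periodic waves; see also~\cite{AES23}. Highest periodic waves have since been found for several explicit families of symbols~\cite{BD21,EJC19,HX23,Le22,Ork22}, and their crests are now described very precisely~\cite{EMV25,Lie26}.

These constructions all use that the kernel decreases away from the origin. This gives a maximum principle, and with it waves that are monotone on each side of the crest. For solitary waves, monotonicity is also what prevents a sequence of solutions from splitting into several humps or spreading into a wave train. The property is restrictive. A nonnegative kernel forces $\m$ to attain its maximum at $0$ and to satisfy $\m(0)-\m(\xi)\gtrsim\xi^2$ there. It therefore excludes every symbol in~\cite{EGW12,Hil20} with a degenerate maximum, and every medium in which the longest waves are not the fastest. To our knowledge it has been open whether such equations have highest solitary waves, or any branch of solitary waves that extends to large amplitude.

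\subsection{Assumptions and main results}

We show that the existence of a highest solitary wave does not depend on the shape of the kernel. Our assumptions are as follows.

\begin{enumerate}[label=$\mathrm{A}_{\arabic*}$:,ref=$\mathrm{A}_{\arabic*}$,leftmargin=*]
\item\label{A1} \emph{Dispersion.} The symbol $\m\colon\R\to\R$ is even and continuous, and attains a maximum $M$. Moreover:
\begin{enumerate}[label=\roman*),leftmargin=1.5em]
\item either $\m(\xi)\to0$ as $|\xi|\to\infty$ and $M>0$ (\emph{weak dispersion}), or $\m(\xi)\to-\infty$ and $\log(1+M-\m)$ is uniformly continuous (\emph{strong dispersion});
\item there is a compact interval $I$ such that
\begin{equation}\label{eq:divergence}
\int_I\frac{\dd\xi}{M-\m(\xi)}=\infty.
\end{equation}
\end{enumerate}
\item\label{A2} \emph{Nonlinearity.} The function $n(x)=\sum_{j\geq2}\gamma_jx^j$ is entire and nonzero, with all $\gamma_j\geq0$. We let $p\geq2$ be the least index with $\gamma_p>0$.
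\end{enumerate}

Condition~\eqref{eq:divergence} holds as soon as $\m$ is Lipschitz near one of its maximum points. Every symbol in~\cite{EGW12,Hil20} thus satisfies~\ref{A1}. So do
\[
\m(\xi)=(1+\xi^4)^{-1/8} \qquad\text{and}\qquad \m(\xi)=(1+2\xi^2)(1+\xi^2)^{-5/4},
\]
which have the same order as the Whitham symbol but sign-changing kernels. In general $\m$ may change sign and have many maxima, and $K$ need not be integrable.

\begin{remark}
The notation $A\lesssim B$ means that $A/B$ is bounded above by a constant, $A\eqsim B$ means that this holds in both directions, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The Fourier transform is normalised by $u(x)=\int\widehat u(\xi)\e^{\ii x\xi}\dd\xi$, so that $\widehat{uv}=\widehat u*\widehat v$.
\end{remark}

Let $\W$ be the Wiener algebra of real functions $u$ with $\|u\|_{\W}\coloneqq\|\widehat u\|_{\Lp^1}<\infty$. Its elements are continuous and vanish at infinity. We study the set
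\[
\cS\coloneqq\bigl\{(\nu,u)\in(M,\infty)\times(\W\cap\Lp^2): u\text{ solves~\eqref{eq:steady} and }\widehat u\text{ is even, continuous and positive}\bigr\}
\]
of supercritical solitary waves with positive Fourier transform. Each of them is even and satisfies
\[
|u(x)|<u(0)=\|u\|_{\W}\qquad\text{for }x\neq0,
\]
so it is highest precisely when $n'(u(0))=\nu$. Put $\cS^*\coloneqq\cS\cup\{(M,0)\}\subset\R\times\W$, and let $\cC$ be the connected component of $\cS^*$ that contains $(M,0)$.

\begin{theorem}[Highest solitary waves]\label{thm:main}
Assume~\ref{A1} with weak dispersion, and~\ref{A2}. Then $\cS^*$ is compact, every $(\nu,u)\in\cS$ satisfies
\[
n'(u(0))\leq\nu\qquad\text{and}\qquad M<\nu\leq\frac{p}{p-1}M,
\]
and $\cC$ contains a highest solitary wave. In particular, the ratio $n'(u(0))/\nu$ takes every value in $[0,1]$ on $\cC$.
\end{theorem}

An elementary converse, Proposition~\ref{prop:nonexistence}, turns this into a criterion.

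\begin{corollary}\label{cor:criterion}
Let $\m$ be even and Lipschitz with $\m(\xi)\to0$ as $|\xi|\to\infty$, and assume~\ref{A2}. Then~\eqref{eq:steady} has a nonzero highest solitary wave in $\W\cap\Lp^2$ if and only if $\m$ is positive somewhere.
\end{corollary}

The highest wave is peaked, as Whitham predicted, under a sign condition at high frequencies alone.

\begin{theorem}[Peaking]\label{thm:peaking}
In the setting of Theorem~\ref{thm:main}, let $(\nu,u)\in\cS$ be a highest wave.
\begin{enumerate}[label=\textup{\roman*)}]
\item If $\m(\xi)\geq0$ for all large $|\xi|$, then $D\coloneqq\int\xi^2\m\,\widehat u\dd\xi$ belongs to $(0,\infty]$, and
\[
\lim_{x\to0}\frac{u(0)-u(x)}{|x|}=\biggl(\frac{D}{n''(u(0))}\biggr)^{1/2}.
\]
Hence $u$ has a corner or a cusp at its crest.
\item If $\m(\xi)\eqsim|\xi|^\sigma$ for large $|\xi|$ and some $\sigma<0$, then for small $|x|$,
\[
u(0)-u(x)\eqsim
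\begin{cases}
|x|^{|\sigma|}&\text{if }-1<\sigma<0;\\
|x|\log(1/|x|)&\text{if }\sigma=-1;\\
|x|&\text{if }\sigma<-1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The three regimes in~ii) are those found for explicit symbols in~\cite{BD21,EJC19,EW19,HX23,Le22,Ork22}. Here they follow from the size of $\m$, without information on its derivatives or on the kernel.

With strong dispersion the height is not limited.

\begin{theorem}[Solitary waves of every height]\label{thm:strong}
Assume~\ref{A1} with strong dispersion, and~\ref{A2}. Then the bounded parts of $\cS^*$ are relatively compact in $\cS^*$, and for every $H>0$ the connected set $\cC$ contains a wave with $u(0)=H$.
\end{theorem}

No relation is required between the order of $\m$ and the growth of $n$. Theorem~\ref{thm:strong} applies to the Benjamin and Kawahara symbols $b|\xi|-\xi^2$ and $b\xi^2-\xi^4$ for all $b\in\R$. After the substitution $(\nu,u)\mapsto(-\nu,-u)$ it also applies to the capillary--gravity Whitham equation, with
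\[
\m(\xi)=-\Bigl((1+T\xi^2)\frac{\tanh\xi}{\xi}\Bigr)^{1/2},
\]
for every Bond number $T>0$. Solitary waves of that equation were constructed in~\cite{Arn16,Cad24,JTW22}. We obtain a connected, unbounded family of them, also in the range $T<\frac13$ where the profiles oscillate.

\begin{remark}
We do not claim that $\cC$ is a curve, or that the highest wave is unique. Assumption~\ref{A2} excludes the non-integer powers allowed in~\cite{Hil20}. It marks the natural limit of our method, since only power series with nonnegative coefficients preserve positive definiteness~\cite{Rud59}. A condition like~\eqref{eq:divergence} is needed in order to treat all powers at once: for $\m(\xi)=-|\xi|^s$ with $s<1$, the Pohozaev identity rules out solitary waves when $n(u)=u^p$ and $p$ is large~\cite{FL13}.
\end{remark}

\subsection{Outline of the method}

In terms of $g=\widehat u$, equation~\eqref{eq:steady} is
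\begin{equation}\label{eq:fourier}
g=a\,n(g),\qquad a\coloneqq\frac1{\nu-\m},
\end{equation}
where the powers in $n(g)$ are convolution powers. For $\nu>M$ the right-hand side preserves positivity, whatever the kernel may be. The use of cones on the Fourier side goes back to Benjamin, Bona and Bose~\cite{BBB90} and Benjamin~\cite{Ben96}. It was developed for waves of a prescribed speed in~\cite{CB98,Che04}, and a variational counterpart is found in~\cite{LS21}. In Section~\ref{sec:regularised} we use this cone to construct continua of solutions to a regularised problem. As in the work of Amick and Toland on water waves~\cite{AT81}, we then remove the regularisation.

The difficulty is compactness. A bounded sequence $g_k$ may converge to a singular measure, and the waves $u_k$ may shed humps to infinity. We exclude both without any monotonicity, as follows. Let $g_k$ converge weakly to a measure $\mu$. A hump at $x_k\to\infty$ produces a limit $\lambda$ of $\e^{\ii x_k\xi}g_k$ with $|\lambda|\leq\mu$, and $|\lambda|$ is a subsolution of~\eqref{eq:fourier}. We prove in Section~\ref{sec:rigidity} that this forces $|\lambda|=\mu$, and that $\lambda$ is then the transform of a function of definite amplitude. The equality $|\lambda|=\mu$ means that the oscillating factors $\e^{\ii x_k\xi}$ converge strongly, so they may be squared. Thus \emph{a hump at $x_k$ implies another hump near $2x_k$}. Choosing $x_k$ to be the last hump gives a contradiction, and this is carried out in Section~\ref{sec:compactness}.

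The first of these steps is a version for measures of the principle that convex positive operators do not have ordered fixed points~\cite{Kra64}. Weak limits of a measure multiplied by characters are a classical device in harmonic analysis, see for instance~\cite{IA64}.

Theorem~\ref{thm:peaking} is proved in Section~\ref{sec:crest}. Section~\ref{sec:additional} treats regularity, nonexistence and highest periodic waves.

\section{Preliminaries}

\subsection{Measures}

For a finite complex Borel measure $\lambda$ on $\R$, we write $|\lambda|$ for its total variation measure and $\check\lambda(x)\coloneqq\int\e^{\ii x\xi}\dd\lambda(\xi)$. Functions in $\Lp^1$ are identified with measures. If $\check\lambda$ is real, then $|\lambda|$ is even. Set
\[
V(x)\coloneqq\frac{n(x)}x=\sum_{j\geq2}\gamma_jx^{j-1}.
\]
Then $V$ increases strictly on $[0,\infty)$ from $V(0)=0$, and
\begin{equation}\label{eq:V}
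|V(x)|\leq V(|x|),\qquad pV(h)\leq n'(h)\quad\text{for }h\geq0.
\end{equation}
We define $n(\lambda)$ and $V(\lambda)$ through convolution powers. Thus $n(\lambda)=V(\lambda)*\lambda$, the function $n(\check\lambda)$ is the transform of $n(\lambda)$, and $|n(\lambda)|\leq n(|\lambda|)$.

A bounded sequence $\{\lambda_k\}_k$ of measures is \emph{tight} if $\sup_k|\lambda_k|(\{|\xi|>R\})\to0$ as $R\to\infty$. By Prokhorov's theorem it then has a subsequence that converges \emph{narrowly}, that is, against all bounded continuous functions. Along this subsequence $\check\lambda_k$ converges locally uniformly. Since the mean of $1-\cos x\xi$ over $0<x<t$ equals $1-\sin(t\xi)/(t\xi)$, an even measure $\mu\geq0$ satisfies
\begin{equation}\label{eq:truncation}
\mu(\{|\xi|>2/t\})\leq2\sup_{|x|\leq t}\bigl(\check\mu(0)-\check\mu(x)\bigr),
\end{equation}
and, with absolute constants,
\begin{equation}\label{eq:average}
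\sup_{|x|\leq1/R}\int(1-\cos x\xi)\dd\mu\eqsim R^{-2}\int\min\{\xi^2,R^2\}\dd\mu.
\end{equation}

\subsection{Estimates for $n$}

\begin{lemma}\label{lem:B}
Let $h>0$, and put $B_h(w)\coloneqq n(h-w)-n(h)+n'(h)w$. Then
\[
h^{-2}n(h)\,w^2\leq B_h(w)\leq\tfrac12n''(h)\,w^2\qquad\text{for }0\leq w\leq2h.
\]
\end{lemma}

\begin{proof}
The upper bound is Taylor's formula, because $|n''|\leq n''(h)$ on $[-h,h]$. It is enough to prove the lower bound for $n(x)=x^j$. With $y=h-w\in[-h,h]$ we have
\[
B_h(w)=w\sum_{i=1}^{j-1}h^{j-1-i}(h^i-y^i).
\]
All terms are nonnegative, and the first one contributes $h^{j-2}w^2$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $g>0$ be even with $\int\langle\xi\rangle^2g\dd\xi<\infty$, and let $h=\int g\dd\xi$. For $R>0$, the weight $\Theta_R(\xi)\coloneqq(|\xi|-R)_+^2$ satisfies
\[
n'(h)\int\Theta_R\,g\dd\xi<\int\Theta_R\,n(g)\dd\xi<\infty.
\]
\end{lemma}

\begin{proof}
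The second moment of $n(g)$ equals $n'(h)\int\xi^2g\dd\xi$, so the integrals are finite. The function $t\mapsto(\sqrt t-R)_+^2$ is convex and vanishes at $0$, and is therefore superadditive. Hence
\[
\tfrac12\bigl(\Theta_R(\xi+\eta)+\Theta_R(\xi-\eta)\bigr)\geq\Theta_R\bigl(\sqrt{\xi^2+\eta^2}\bigr)\geq\Theta_R(\xi)+\Theta_R(\eta),
\]
and the last inequality is strict when $\frac34R<|\xi|,|\eta|<R$. Integration against $g^{*(j-1)}(\xi)g(\eta)$ gives
\[
\int\Theta_R\,g^{*j}\dd\xi>h\int\Theta_R\,g^{*(j-1)}\dd\xi+h^{j-1}\int\Theta_R\,g\dd\xi.
\]
By induction, $\int\Theta_R\,g^{*j}\dd\xi>jh^{j-1}\int\Theta_R\,g\dd\xi$ for $j\geq2$. Multiply by $\gamma_j$ and sum.
\end{proof}

\subsection{Topological tools}

A \emph{continuum} is a nonempty, compact, connected metric space. We use three standard facts.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} \emph{Leray--Schauder continuation}~\cite{Bro60,LS34}. Let $\cP$ be a nonempty closed convex subset of a Banach space, and let $\mathcal T\colon[h_0,H]\times\cP\to\cP$ be continuous with relatively compact range. Then $\{(h,f):\mathcal T(h,f)=f\}$ contains a continuum that meets both $\{h=h_0\}$ and $\{h=H\}$.
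\item\label{T2} \emph{Boundary bumping}~\cite[Chapter~V]{Nad92}. If $Z$ is a proper closed subset of a continuum, then every component of $Z$ meets the boundary of $Z$.
\item\label{T3} \emph{Selection}~\cite[Chapter~IV]{Nad92}. In a compact metric space, every sequence of continua has a subsequence that converges to a continuum in the Hausdorff metric.
\end{enumerate}

\section{A regularised problem and a priori bounds}\label{sec:regularised}

Assumptions~\ref{A1} and~\ref{A2} are in force until the end of Section~\ref{sec:crest}. For $\epsilon\in(0,1]$, let $\rho_\epsilon$ be the Gaussian probability density with $\check\rho_\epsilon(x)=\e^{-\epsilon^2x^2}$, and let $\one_\epsilon$ be the indicator function of $J_\epsilon\coloneqq[-1/\epsilon,1/\epsilon]$. We denote by $\cS_\epsilon$ the set of $(\nu,u)\in(M,\infty)\times\W$ such that $g=\widehat u$ is even, nonnegative, nonzero and solves
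\begin{equation}\label{eq:regularised}
(\nu-\m)g=\one_\epsilon\cdot\bigl(\rho_\epsilon*n(g)\bigr).
\end{equation}
Such a $g$ is bounded, positive on $J_\epsilon$ and zero elsewhere, so $u\in\Lp^2$. We include the original problem by putting $\cS_0\coloneqq\cS$, $J_0\coloneqq\R$ and $\rho_0\coloneqq\delta_0$. For a solution we always write
\[
g\coloneqq\widehat u,\qquad h\coloneqq u(0)=\int g\dd\xi,\qquad w(x)\coloneqq h-u(x)=\int(1-\cos x\xi)\,g\dd\xi\in[0,2h].
\]

\begin{lemma}\label{lem:continuum}
Let $H>0$, and let $\epsilon\in(0,1]$ be so small that $\epsilon<H$ and $I\subset J_\epsilon$. Then $\cS_\epsilon\cap\{\epsilon\leq h\leq H\}$ contains a continuum that meets both $\{h=\epsilon\}$ and $\{h=H\}$.
\end{lemma}

\begin{proof}
Let $\cP\subset\Lp^1$ be the closed convex set of even probability densities that vanish outside $J_\epsilon$. For $(h,f)\in[\epsilon,H]\times\cP$, put $F\coloneqq\rho_\epsilon*n(hf)$. The functions $F$ and $F'$ are bounded uniformly in $(h,f)$, and $F$ depends continuously on $(h,f)$ in the supremum norm. On $J_\epsilon$ we also have
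\[
F\geq\gamma_ph^p\,\rho_\epsilon*f^{*p}\geq\gamma_p\epsilon^p\min_{|\xi|\leq(p+1)/\epsilon}\rho_\epsilon(\xi)>0.
\]
By~\eqref{eq:divergence}, the continuous function $\nu\mapsto\int_{J_\epsilon}F/(\nu-\m)\dd\xi$ decreases strictly from $\infty$ to $0$ on $(M,\infty)$. It thus equals $h$ at a unique point $\nu=\nu(h,f)$. The two-sided bounds on $F$ confine $\nu(h,f)$ to a compact subset of $(M,\infty)$, and uniqueness then shows that it depends continuously on $(h,f)$. Consequently
\[
\mathcal T(h,f)\coloneqq\frac{\one_\epsilon F}{h\,(\nu(h,f)-\m)}
\]
is a continuous map into $\cP$. Its range is relatively compact by the Arzel\`a--Ascoli theorem. Now apply~\ref{T1}, and map each fixed point $(h,f)$ to $(\nu(h,f),h\check f)\in\cS_\epsilon$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $\epsilon\in[0,1]$ and $(\nu,u)\in\cS_\epsilon$. Then
\begin{equation}\label{eq:mass}
\int(\nu-\m)g\dd\xi\leq n(h),\qquad\text{and in particular}\qquad\nu-M\leq V(h).
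\end{equation}
Moreover,
\begin{equation}\label{eq:crest}
\bigl(\nu-n'(h)\bigr)w(x)+B_h(w(x))\leq\int(1-\cos x\xi)\,\m g\dd\xi+\epsilon^2x^2n(h)
\end{equation}
for all $x\in\R$, with equality when $\epsilon=0$.
\end{lemma}

\begin{proof}
We have $(\nu-\m)g\leq\rho_\epsilon*n(g)$, with equality when $\epsilon=0$. Integration gives~\eqref{eq:mass}. Integration against $1-\cos x\xi\geq0$ gives
\[
\nu w-\int(1-\cos x\xi)\,\m g\dd\xi\leq n(h)-\e^{-\epsilon^2x^2}n(u(x))\leq n(h)-n(h-w)+\epsilon^2x^2n(h),
\]
which is~\eqref{eq:crest}.
\end{proof}

The next two results show that no wave in $\cS$ rises above the critical height.

\begin{lemma}\label{lem:notflat}
Let $(\nu,u)\in\cS$, and suppose that $\m(\xi)\geq\nu-n'(h)$ for all large $|\xi|$. Then $w(x)/x^2$ is unbounded near $x=0$.
\end{lemma}

\begin{proof}
Otherwise $\int\xi^2g\dd\xi<\infty$ by Fatou's lemma. For large $R$, Lemma~\ref{lem:convex} and~\eqref{eq:fourier} then yield the contradiction
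\[
0<\int\Theta_R\bigl(n(g)-n'(h)g\bigr)\dd\xi=\int\Theta_R\bigl(\nu-n'(h)-\m\bigr)g\dd\xi\leq0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:height}
If the dispersion is weak, then $n'(h)\leq\nu\leq pM/(p-1)$ for all $(\nu,u)\in\cS$.
\end{proposition}

\begin{proof}
Suppose that $\kappa\coloneqq n'(h)-\nu>0$, and choose $R$ such that $|\m(\xi)|\leq\kappa/2$ for $|\xi|>R$. The equality in~\eqref{eq:crest} and Lemma~\ref{lem:B} give
\[
\kappa w=B_h(w)-\int(1-\cos x\xi)\,\m g\dd\xi\leq\tfrac12n''(h)w^2+\tfrac12\kappa w+\tfrac12x^2R^2h\|\m\|_\infty.
\]
Since $w(x)\to0$ as $x\to0$, it follows that $w(x)\lesssim x^2$ near $0$. This contradicts Lemma~\ref{lem:notflat}, so $n'(h)\leq\nu$. Finally, $\nu\leq M+V(h)\leq M+\nu/p$ by~\eqref{eq:mass} and~\eqref{eq:V}.
\end{proof}

\section{Rigidity of positive solutions among measures}\label{sec:rigidity}

Fix $\nu>M$ and let $a=(\nu-\m)^{-1}$. Then $a$ is even and positive, with $\|a\|_\infty=(\nu-M)^{-1}$. In both cases of~\ref{A1}, the function $\log(1+M-\m)$ is uniformly continuous. Since $\log a$ is a Lipschitz function of it, both $\log a$ and $a$ are uniformly continuous.

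Throughout this section, $\mu\geq0$ is a nonzero, even, finite measure with
\begin{equation}\label{eq:mu}
\mu=a\,n(\mu),
\end{equation}
and $h\coloneqq\mu(\R)$. We do not assume that $\mu$ has a density. For a measure $\lambda$ and $r>0$ we write
\[
\lambda_r\coloneqq\lambda*\phi_r\in\Lp^1\cap\Lp^\infty,\qquad\text{where }\phi_r\coloneqq\tfrac1{2r}\one_{[-r,r]}.
\]

\begin{lemma}\label{lem:order}
Let $\alpha$ be a nonzero even measure with $0\leq\alpha\leq\mu$ and $\alpha\leq a\,n(\alpha)$. Then $\alpha=\mu$.
\end{lemma}

\begin{proof}
Suppose that $\beta\coloneqq\mu-\alpha\neq0$. We first arrange that the supports of $\alpha$ and $\beta$ intersect. The even measure $\widetilde\alpha\coloneqq a\,n(\alpha)$ satisfies $\alpha\leq\widetilde\alpha\leq\mu$, and hence $\widetilde\alpha\leq a\,n(\widetilde\alpha)$. Moreover,
\[
\widetilde\alpha\geq\gamma_pa\,\alpha^{*p}\qquad\text{and}\qquad\widetilde\beta\coloneqq\mu-\widetilde\alpha=a\bigl(n(\alpha+\beta)-n(\alpha)\bigr)\geq\gamma_pa\bigl(\beta^{*p}+\beta^{*(p-1)}*\alpha\bigr).
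\]
An even convolution power of a nonzero, even, nonnegative measure has $0$ in its support. If $p$ is even, then $0$ therefore lies in the supports of both $\widetilde\alpha$ and $\widetilde\beta$. If $p$ is odd, then both supports contain $\supp\alpha$. Replacing $\alpha$ by $\widetilde\alpha$, we may thus assume that $\supp\alpha\cap\supp\beta\neq\emptyset$.

Put $Q\coloneqq V(\alpha)$, which is an even nonnegative measure. Since $(\alpha+\beta)^{*j}-\alpha^{*j}\geq2\alpha^{*(j-1)}*\beta$ for $j\geq2$, we have
\[
\alpha\leq a\,(Q*\alpha)\qquad\text{and}\qquad\beta\geq a\bigl(n(\mu)-n(\alpha)\bigr)\geq2a\,(Q*\beta).
\]
Fix $\kappa\in(1,\sqrt2)$, and choose $r$ such that $a(\xi)\leq\kappa a(\eta)$ whenever $|\xi-\eta|\leq r$. Convolution with $\phi_r$ gives
\[
\alpha_r\leq\kappa a\,(Q*\alpha_r)\qquad\text{and}\qquad\beta_r\geq2\kappa^{-1}a\,(Q*\beta_r).
\]
As $Q$ is even, it follows that
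\[
\int\frac{\alpha_r\beta_r}a\dd\xi\leq\kappa\int\beta_r\,(Q*\alpha_r)\dd\xi=\kappa\int\alpha_r\,(Q*\beta_r)\dd\xi\leq\frac{\kappa^2}2\int\frac{\alpha_r\beta_r}a\dd\xi.
\]
The second integral is finite, so the first must vanish. But $\alpha_r$ and $\beta_r$ are both positive near any common point of the supports, and we have a contradiction.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $\lambda$ be a nonzero complex measure with real transform $\check\lambda$. Suppose that $|\lambda|\leq\mu$ and $\lambda=t\,a\,n(\lambda)$ for some $t\in[0,1]$. Then
\[
|\lambda|=\mu\qquad\text{and}\qquad V\bigl(\|\check\lambda\|_\infty\bigr)\geq\nu-M.
\]
\end{proposition}

\begin{proof}
The measure $|\lambda|$ is even and satisfies $|\lambda|\leq a\,n(|\lambda|)$, so $|\lambda|=\mu$ by Lemma~\ref{lem:order}.

We next claim that
\begin{equation}\label{eq:ratio}
\|\lambda_r\|_{\Lp^2}/\|\mu_r\|_{\Lp^2}\to1\qquad\text{as }r\to0.
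\end{equation}
In~\eqref{eq:mu}, the measure $n(\mu)$ is the convolution of $\mu*\mu$ with a nonnegative measure of mass $h^{-2}n(h)$. Since $\phi_r\leq2\phi_r*\phi_r$, we obtain, uniformly in $r$,
\[
\|\mu_r\|_\infty\lesssim\|\mu*\mu*\phi_r\|_\infty\leq2\|\mu_r*\mu_r\|_\infty\leq2\|\mu_r\|_{\Lp^2}^2.
\]
We also have $|\lambda_r|\leq\mu_r$, and therefore
\[
0\leq\|\mu_r\|_{\Lp^2}^2-\|\lambda_r\|_{\Lp^2}^2\leq2\|\mu_r\|_\infty\int(\mu_r-|\lambda_r|)\dd\xi\lesssim\|\mu_r\|_{\Lp^2}^2\bigl(h-\|\lambda_r\|_{\Lp^1}\bigr).
\]
The total variation is lower semicontinuous under weak-$*$ convergence, so $\liminf_{r\to0}\|\lambda_r\|_{\Lp^1}\geq|\lambda|(\R)=h$. This proves~\eqref{eq:ratio}.

Let $\omega$ be the modulus of continuity of $a$. Convolving the equation for $\lambda$ with $\phi_r$ gives
\[
|\lambda_r|\leq\|a\|_\infty\,|V(\lambda)*\lambda_r|+\omega(r)\,V(\mu)*\mu_r.
\]
Convolution with $V(\lambda)$ has norm at most $V(\|\check\lambda\|_\infty)$ on $\Lp^2$, by Plancherel's theorem and~\eqref{eq:V}. Hence
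\[
\|\lambda_r\|_{\Lp^2}\leq\frac{V(\|\check\lambda\|_\infty)}{\nu-M}\|\lambda_r\|_{\Lp^2}+\omega(r)V(h)\|\mu_r\|_{\Lp^2}.
\]
Divide by $\|\mu_r\|_{\Lp^2}$ and let $r\to0$.
\end{proof}

\section{Compactness and the global family of solitary waves}\label{sec:compactness}

The following theorem is the core of the paper. It covers both exact and regularised solutions.

\begin{theorem}[Compactness]\label{thm:compactness}
Let $\epsilon_k\in[0,1]$ tend to $0$, and let $(\nu_k,u_k)\in\cS_{\epsilon_k}$ have bounded heights $h_k=u_k(0)$. If the dispersion is weak, assume also that $n'(h_k)\leq\nu_k$. Then a subsequence converges in $\R\times\W$ to a point of $\cS^*$.
\end{theorem}

We pass to subsequences without changing the notation. By~\eqref{eq:mass} we may assume that $h_k\to h$ and $\nu_k\to\nu\in[M,M+V(h)]$. If $h=0$, then $(\nu_k,u_k)\to(M,0)$ because $\|u_k\|_\W=h_k$. We therefore assume that $h>0$ in the four lemmas below.

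\begin{lemma}\label{lem:tight}
The sequence $\{g_k\}_k$ is tight, and $\nu>M$.
\end{lemma}

\begin{proof}
For strong dispersion, tightness follows from the first inequality in~\eqref{eq:mass}. For weak dispersion, \eqref{eq:crest} and Lemma~\ref{lem:B} give
\begin{equation}\label{eq:equicontinuity}
w_k(x)^2\lesssim\sup_{\xi}\,(1-\cos x\xi)|\m(\xi)|+\epsilon_k^2x^2
\end{equation}
uniformly in $k$. The supremum tends to $0$ with $x$, because $\m$ is bounded and vanishes at infinity. Tightness now follows from~\eqref{eq:truncation}.

Put $b_k\coloneqq\nu_k-\m>0$ and $Q_k\coloneqq\rho_{\epsilon_k}*V(g_k)$. The function $Q_k$ is even, and $Q_k\geq\gamma_p\,\rho_{\epsilon_k}*g_k^{*(p-1)}$. By tightness there are $c,X>0$ such that $\int_{-X}^XQ_k\dd\xi\geq c$ for all large $k$. Let $J\coloneqq I+[-X,X]$. For large $k$ we have $J\subset J_{\epsilon_k}$, so that $g_k>0$ and $Q_k*g_k=b_kg_k$ on $J$. The Cauchy--Schwarz inequality gives
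\begin{align*}
c\int_I\frac{\dd\xi}{b_k}&\leq\iint_{I\times J}\frac{Q_k(\xi-\eta)}{b_k(\xi)}\dd\xi\dd\eta\\
&\leq\biggl(\iint_{I\times J}\frac{Q_k(\xi-\eta)g_k(\eta)}{b_k(\xi)^2g_k(\xi)}\dd\xi\dd\eta\biggr)^{1/2}\biggl(\iint_{I\times J}\frac{Q_k(\xi-\eta)g_k(\xi)}{g_k(\eta)}\dd\xi\dd\eta\biggr)^{1/2}\\
&\leq\biggl(\int_I\frac{\dd\xi}{b_k}\biggr)^{1/2}\biggl(\int_Jb_k\dd\eta\biggr)^{1/2}.
\end{align*}
Thus $\int_Ib_k^{-1}\dd\xi$ is bounded. By Fatou's lemma and~\eqref{eq:divergence}, this excludes $\nu=M$.
\end{proof}

We may now assume that $g_k$ converges narrowly to an even measure $\mu\geq0$ of mass $h$. Let $a\coloneqq(\nu-\m)^{-1}$.

\begin{lemma}\label{lem:translates}
The measure $\mu$ solves~\eqref{eq:mu}. For any real sequence $\{y_k\}_k$, a subsequence of $\e^{\ii y_k\xi}g_k$ converges narrowly to a measure $\lambda$. Along this subsequence $u_k(\cdot+y_k)\to\check\lambda$ locally uniformly, and
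\[
|\lambda|\leq\mu,\qquad\lambda=t\,a\,n(\lambda)\quad\text{for some }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Narrow convergence of a subsequence follows from tightness. The transform of $\e^{\ii y_k\xi}g_k$ is the real function $u_k(\cdot+y_k)$. The inequality $|\lambda|\leq\mu$ holds because $|\int f\dd\lambda|\leq\int|f|\dd\mu$ for every bounded continuous $f$.

We may assume that $\e^{-\epsilon_k^2y_k^2}\to t\in[0,1]$. The measures $\e^{\ii y_k\xi}(\rho_{\epsilon_k}*n(g_k))$ have bounded total variation, and their transforms satisfy
\[
\e^{-\epsilon_k^2(x+y_k)^2}n\bigl(u_k(x+y_k)\bigr)\to t\,n\bigl(\check\lambda(x)\bigr)\qquad\text{for every }x.
\]
Hence they converge weak-$*$ to $t\,n(\lambda)$. Multiply~\eqref{eq:regularised} by $\e^{\ii y_k\xi}$ and test against a continuous function of compact support. In the limit we find $(\nu-\m)\lambda=t\,n(\lambda)$. The choice $y_k=0$ gives $t=1$ and $\lambda=\mu$.
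\end{proof}

\begin{lemma}\label{lem:decay}
As $|x|\to\infty$, we have $u_k(x)\to0$ uniformly in $k$.
\end{lemma}

\begin{proof}
Take any $\eta>0$ with $V(\eta)<\nu-M$. Then $\eta<h$, since $\nu-M\leq V(h)$. Each $u_k$ is even and continuous and vanishes at infinity, so for large $k$ we can define
\[
x_k\coloneqq\max\{x\geq0:|u_k(x)|\geq\eta\}.
\]
It suffices to show that $\{x_k\}_k$ is bounded. Suppose instead that $x_k\to\infty$ along a subsequence, and let $\lambda$ be a narrow limit of $\e^{\ii x_k\xi}g_k$. Then $|\check\lambda(0)|\geq\eta$, so $\lambda\neq0$. By Lemma~\ref{lem:translates} and Proposition~\ref{prop:rigidity}, we have $\lambda=\chi\mu$ for a Borel function $\chi$ with $|\chi|=1$.

We claim that
\begin{equation}\label{eq:doubling}
\e^{2\ii x_k\xi}g_k\to\chi^2\mu\qquad\text{narrowly.}
\end{equation}
Given $\delta>0$, choose a continuous function $\psi$ with $|\psi|\leq1$ and $\|\chi-\psi\|_{\Lp^2(\mu)}<\delta$. Since $|\chi|=1$,
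\[
\int|\e^{\ii x_k\xi}-\psi|^2g_k\dd\xi=\int\bigl(1+|\psi|^2-2\operatorname{Re}(\overline\psi\,\e^{\ii x_k\xi})\bigr)g_k\dd\xi\longrightarrow\int|\chi-\psi|^2\dd\mu<\delta^2.
\]
Let $f$ be continuous with $|f|\leq1$. Then $\int f\psi^2g_k\dd\xi\to\int f\psi^2\dd\mu$, and $|z^2-\psi^2|\leq2|z-\psi|$ whenever $|z|=1$. By the Cauchy--Schwarz inequality,
\[
\limsup_{k\to\infty}\Bigl|\int f\e^{2\ii x_k\xi}g_k\dd\xi-\int f\chi^2\dd\mu\Bigr|\leq4\delta\sqrt h.
\]
This proves~\eqref{eq:doubling}.

The measure $\chi^2\mu$ is nonzero. Apply Lemma~\ref{lem:translates} with $y_k=2x_k$, and then Proposition~\ref{prop:rigidity}. We find that $u_k(\cdot+2x_k)$ converges pointwise to a function $v$ with $V(\|v\|_\infty)\geq\nu-M>V(\eta)$. Hence there is a fixed $y\in\R$ such that $|u_k(2x_k+y)|>\eta$ for all large $k$. But $2x_k+y>x_k$ for large $k$, which contradicts the definition of $x_k$.
\end{proof}

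\begin{lemma}\label{lem:strong}
The function $u\coloneqq\check\mu$ satisfies $(\nu,u)\in\cS$, and $u_k\to u$ in $\W$ and in $\Lp^2$.
\end{lemma}

\begin{proof}
Put $f_k\coloneqq\e^{-\epsilon_k^2x^2}n(u_k)\in\Lp^2$, so that $\widehat{f_k}=\rho_{\epsilon_k}*n(g_k)$. Multiplying~\eqref{eq:regularised} by $g_k$ and using Plancherel's theorem, we obtain
\[
(\nu_k-M)\|u_k\|_{\Lp^2}^2\leq\int u_kf_k\dd x\leq\int u_k^2\,V(|u_k|)\dd x.
\]
By Lemma~\ref{lem:decay} there is an $X$ such that $V(|u_k|)\leq\frac12(\nu-M)$ for $|x|>X$ and all $k$. Thus $\{u_k\}_k$ is bounded in $\Lp^2$.

It follows that $f_k\to n(u)$ in $\Lp^2$. Indeed, the convergence is locally uniform, and
\[
\|f_k\|_{\Lp^2(|x|>X)}\leq V\Bigl(\sup_{|x|>X}|u_k(x)|\Bigr)\|u_k\|_{\Lp^2}
\]
tends to $0$ as $X\to\infty$, uniformly in $k$. Therefore $g_k=\one_{\epsilon_k}(\nu_k-\m)^{-1}\widehat{f_k}$ converges in $\Lp^2$, and by tightness also in $\Lp^1$. Its limit $g\in\Lp^1\cap\Lp^2$ is the density of $\mu$, and solves~\eqref{eq:fourier}. Since $g*g$ is bounded and continuous, so are $n(g)$ and $g$.

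It remains to prove that the set $E\coloneqq\{g>0\}$ is all of $\R$. It is open, symmetric and nonempty, so $E+E\supset(-\ell,\ell)$ for some $\ell>0$. As $g\geq\gamma_pa\,g^{*p}$, the set $E$ contains its own $p$-fold sum. If $p$ is odd, this gives $E\supset E+(-\ell,\ell)$. If $p$ is even, it first gives $E\supset(-\ell,\ell)$, and then the same inclusion. In both cases $E=\R$.
\end{proof}

This completes the proof of Theorem~\ref{thm:compactness}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds are those of Proposition~\ref{prop:height}. They imply that $h$ is bounded on $\cS$, so $\cS^*$ is compact by Theorem~\ref{thm:compactness} with $\epsilon_k=0$.

Choose $H$ with $n'(H)>2M$, and let $\epsilon_k\to0$ be positive and small enough that $n'(\epsilon_k)<M$ and Lemma~\ref{lem:continuum} applies. That lemma provides a continuum in $\cS_{\epsilon_k}$. At its points with $h=\epsilon_k$ we have $n'(h)<M<\nu$. At its points with $h=H$, the estimates~\eqref{eq:mass} and~\eqref{eq:V} give
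\[
\nu\leq M+\tfrac12n'(H)<n'(H).
\]
Apply~\ref{T2} to the closed subset on which $n'(h)\leq\nu$. We obtain a continuum
\[
\cC_k\subset\cS_{\epsilon_k}\cap\{h\leq H,\ n'(h)\leq\nu\}
\]
that contains a point with $h=\epsilon_k$ and a point with $n'(h)=\nu$.

By Theorem~\ref{thm:compactness}, the union of the $\cC_k$ is relatively compact in $\R\times\W$. By~\ref{T3}, a subsequence converges to a continuum $\cC_\infty$, and $\cC_\infty\subset\cS^*$ by Theorem~\ref{thm:compactness} again. The points with $h=\epsilon_k$ converge to $(M,0)$, so $(M,0)\in\cC_\infty$ and $\cC_\infty\subset\cC$. The points with $n'(h)=\nu$ accumulate at a point of $\cC_\infty$ with the same property. That point is not $(M,0)$, because $n'(0)=0<M$, and it is therefore a highest wave in $\cS$. The last assertion follows from the connectedness of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
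The compactness statement is Theorem~\ref{thm:compactness} with $\epsilon_k=0$. Given $H>0$, let $\cC_k$ be the continua of Lemma~\ref{lem:continuum} for a sequence $\epsilon_k\to0$. As in the previous proof, a subsequence converges to a continuum in $\cS^*$. It contains $(M,0)$ and a point with $h=H$.
\end{proof}

\section{Behaviour at the crest}\label{sec:crest}

Let the dispersion be weak, and let $(\nu,u)\in\cS$ be a highest wave. Constants in this section may depend on $u$. By the equality in~\eqref{eq:crest} and Lemma~\ref{lem:B},
\begin{equation}\label{eq:highest}
w(x)^2\eqsim B_h(w(x))=\int(1-\cos x\xi)\,\m g\dd\xi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:peaking}~\textup{i)}]
Choose $R_0$ such that $\m(\xi)\geq0$ for $|\xi|>R_0$. The functions $2(1-\cos x\xi)/x^2$ take values in $[0,\xi^2]$ and converge to $\xi^2$ as $x\to0$. Use dominated convergence on $[-R_0,R_0]$, and Fatou's lemma on the complement. This gives
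\[
2B_h(w(x))/x^2\to D\in[0,\infty].
\]
Since $B_h(w)=(\frac12n''(h)+o(1))w^2$ as $w\to0$, the formula for the limit follows.

Suppose that $D=0$. As $0\leq\cos\theta-1+\frac12\theta^2\leq\frac1{24}\theta^4$, we then have
\[
B_h(w(x))=-\int\bigl(\cos x\xi-1+\tfrac12x^2\xi^2\bigr)\m g\dd\xi\leq\frac{x^4}{24}\int_{-R_0}^{R_0}\xi^4|\m|g\dd\xi.
\]
Thus $w(x)\lesssim x^2$, which contradicts Lemma~\ref{lem:notflat}.
\end{proof}

For part~ii), suppose that $\m(\xi)\eqsim|\xi|^\sigma$ for large $|\xi|$. Then $\m\lesssim\langle\xi\rangle^\sigma$ everywhere, while $\langle\xi\rangle^\sigma\lesssim\m$ outside a bounded set. A bounded set contributes $O(x^2)$ to the integral in~\eqref{eq:highest}, and $x^2\lesssim w(x)^2$ near $0$ by part~i). Hence
\begin{equation}\label{eq:highest2}
w(x)^2\eqsim\int(1-\cos x\xi)\langle\xi\rangle^\sigma g\dd\xi\qquad\text{for small }|x|.
\end{equation}
We introduce
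\begin{align*}
G(R)&\coloneqq\int_{|\xi|>R}g\dd\xi,&Y(R)&\coloneqq\int\min\{\xi^2,R^2\}\,g\dd\xi,\\
\Omega(R)&\coloneqq\int_0^R\langle t\rangle^\sigma\dd t,&U(R)&\coloneqq\int\min\{\xi^2,R^2\}\langle\xi\rangle^\sigma g\dd\xi.
\end{align*}
The claim in part~ii) is that $w(x)\eqsim|x|\,\Omega(1/|x|)$.

\begin{lemma}\label{lem:tail}
For $R\geq1$ we have $R\,G(R)\eqsim Y(R)/R\eqsim U(R)^{1/2}\eqsim\Omega(R)$.
\end{lemma}

\begin{proof}
All four quantities are positive and continuous, so it suffices to consider large $R$. Taking the supremum over $|x|\leq1/R$ in~\eqref{eq:highest2} and using~\eqref{eq:average} gives $Y(R)\eqsim R\,U(R)^{1/2}$. Since $U$ is increasing, there is a constant $\Lambda>1$ such that $Y(\Lambda R)\geq2Y(R)$ for all $R\geq1$. On the other hand, $Y(\Lambda R)\leq Y(R)+\Lambda^2R^2G(R)$. Therefore
\[
R^2G(R)\leq Y(R)\leq\Lambda^2R^2G(R),
\]
which proves the first two relations.

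Next, let
\[
T(R)\coloneqq\int_0^Rt\langle t\rangle^\sigma G(t)\dd t=\int g(\xi)\int_0^{\min\{|\xi|,R\}}t\langle t\rangle^\sigma\dd t\dd\xi.
\]
Since $\langle t\rangle^\sigma$ decreases, $U\leq2T$. Moreover $tG(t)\lesssim U(R)^{1/2}$ for $0\leq t\leq R$. Hence $U\lesssim U^{1/2}\Omega$, that is, $U^{1/2}\lesssim\Omega$. We prove the reverse inequality in three cases.

If $\sigma<-1$, then $\Omega$ is bounded and $U(R)\geq U(1)>0$.

If $-1<\sigma<0$ and $R$ is large, there is an $r\in[1,R)$ with $G(r)=2G(R)$. Then
\[
r^2G(R)^2\gtrsim U(r)\geq r^2\langle R\rangle^\sigma\bigl(G(r)-G(R)\bigr)=r^2\langle R\rangle^\sigma G(R).
\]
Thus $RG(R)\gtrsim R^{1+\sigma}\eqsim\Omega(R)$.

If $\sigma=-1$, we use that $\int_0^\tau t\langle t\rangle^{-1}\dd t=\langle\tau\rangle-1\leq\tau^2\langle\tau\rangle^{-1}$. It gives $T(R)\leq U(R)+RG(R)\lesssim U(R)$, because $RG(R)\lesssim U(R)^{1/2}$ and $U(R)\geq U(1)$. Consequently
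\[
T'(R)\eqsim G(R)\eqsim T(R)^{1/2}/R,
\]
and integration yields $U(R)^{1/2}\eqsim T(R)^{1/2}\gtrsim\log R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaking}~\textup{ii)}]
Let $R=1/|x|$ be large. By~\eqref{eq:average} and Lemma~\ref{lem:tail}, we have $w(x)\lesssim Y(R)/R^2\eqsim\Omega(R)/R$. For the lower bound, note that
\[
\Lambda\,\Omega(R/\Lambda)/\Omega(R)\to\Lambda^{\min\{|\sigma|,1\}}\qquad\text{as }R\to\infty
\]
for each $\Lambda>1$. By Lemma~\ref{lem:tail} we can therefore fix $\Lambda$ so large that $G(R/\Lambda)\geq2G(R)$ for all large $R$. Since $1-\cos\theta\geq\theta^2/3$ for $|\theta|\leq1$,
\[
w(x)\geq\int_{R/\Lambda<|\xi|\leq R}(1-\cos x\xi)\,g\dd\xi\geq\frac{G(R/\Lambda)-G(R)}{3\Lambda^2}\gtrsim G(R)\eqsim\frac{\Omega(R)}R.\qedhere
\]
\end{proof}

\section{Additional features}\label{sec:additional}

For symbols of negative order, the crest of a highest wave is the only possible singularity.

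\begin{proposition}[Regularity]
In the setting of Theorem~\ref{thm:main}, suppose that $|\m(\xi)|\lesssim\langle\xi\rangle^\sigma$ for some $\sigma<0$, and let $(\nu,u)\in\cS$. If $u$ is not highest, then $u\in\Hs^s$ for all $s$. If $u$ is highest and $\m$ is smooth with $|\m^{(j)}(\xi)|\lesssim\langle\xi\rangle^{\sigma-j}$ for all $j$, then $u$ is smooth on $\R\setminus\{0\}$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:steady} reads $\Phi(u)=Lu$, where $\Phi(y)\coloneqq\nu y-n(y)$ satisfies $\Phi'(y)\geq\nu-n'(|y|)$. If $n'(h)<\nu$, then $\Phi'>0$ near $[-h,h]$. Thus $u=\Psi(Lu)$ for a smooth function $\Psi$ with $\Psi(0)=0$. Composition with $\Psi$ preserves $\Hs^s\cap\Lp^\infty$ for $s\geq0$~\cite[Chapter~5]{RS96}, the function $Lu$ is bounded, and $L$ maps $\Hs^s$ into $\Hs^{s+|\sigma|}$. The first claim follows by iteration from $u\in\Lp^2$.

If $n'(h)=\nu$, then $\Phi'>0$ on $(-h,h)$, and $|u|<h$ away from $0$. Under the extra hypothesis $L$ is pseudolocal, so the same iteration applies in $\Hs^s_{\mathrm{loc}}(\R\setminus\{0\})$.
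\end{proof}

The next observation completes the proof of Corollary~\ref{cor:criterion}.

\begin{proposition}[Nonexistence]\label{prop:nonexistence}
Assume~\ref{A2}, and let $\m\leq0$ be bounded. If $u\in\W\cap\Lp^2$ solves~\eqref{eq:steady} and $n'(u)\leq\nu$ on $\R$, then $u=0$.
\end{proposition}

\begin{proof}
The closure of the range of $u$ is an interval containing $0$. On this interval the nonconstant analytic function $\Phi(y)=\nu y-n(y)$ has $\Phi'\geq0$, so $u\Phi(u)>0$ wherever $u\neq0$. But $\int u\Phi(u)\dd x=\int uLu\dd x\leq0$.
\end{proof}

Finally, we consider periodic waves, where no compactness is lost in space and the argument becomes short. As usual, a constant of integration is allowed in the steady equation.

\begin{theorem}[Highest periodic waves]
Assume~\ref{A2}. Let $P>0$ and $\Gamma\coloneqq\frac{2\pi}P\Z\setminus\{0\}$. Suppose that $\m\colon\Gamma\to\R$ is even, tends to $0$ at infinity and has a positive maximum $M_P$. Then there are $\nu\geq M_P$ and a nonzero, even, continuous, $P$-periodic function $u$ of zero mean such that
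\[
Lu-\nu u+n(u)\text{ is constant}\qquad\text{and}\qquad\max n'(u)=n'(u(0))=\nu.
\]
\end{theorem}

We do not assert that $P$ is the minimal period.

\begin{proof}
Fix $0<h_0<1<H$ with $n'(h_0)<M_P$ and $n'(H)>2M_P+2$. Let $\epsilon\in(0,1]$ be so small that the finite set $\Gamma_\epsilon\coloneqq\Gamma\cap J_\epsilon$ contains a maximum point of $\m$, and let $\upsilon_\epsilon$ be the uniform probability measure on $\Gamma_\epsilon$. We look for an even measure $g\geq0$ on $\Gamma_\epsilon$, of mass $h$, such that
\[
(\nu-\m)g=\one_{\Gamma_\epsilon}n(g)+\epsilon\upsilon_\epsilon.
\]
The right-hand side is bounded below at each point of $\Gamma_\epsilon$. The proof of Lemma~\ref{lem:continuum} therefore applies, with sums in place of integrals, and gives a continuum of solutions with $\nu>M_P$ that joins $h=h_0$ to $h=H$. Summation gives $\nu\leq M_P+V(h)+\epsilon/h$. Hence $n'(h)-\nu$ is negative at $h=h_0$ and positive at $h=H$, and it vanishes for some solution $(\nu_\epsilon,g_\epsilon)$.

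Arguing as for~\eqref{eq:crest} and~\eqref{eq:equicontinuity}, we find
\[
\bigl(\check g_\epsilon(0)-\check g_\epsilon(x)\bigr)^2\lesssim\sup_{\xi\in\Gamma}\,(1-\cos x\xi)|\m(\xi)|+\epsilon.
\]
By~\eqref{eq:truncation}, the measures $g_\epsilon$ are tight along any sequence $\epsilon\to0$. Since $\Gamma$ is discrete, a subsequence converges in $\ell^1(\Gamma)$ to some $g\geq0$ of mass $h\geq h_0$. It satisfies $(\nu-\m)g=n(g)$ on $\Gamma$ with $\nu=n'(h)\geq M_P$, and $u=\check g$ is the required wave.
\end{proof}

\end{document}
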